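# Exact Anti-Brane Dynamics in Heterotic M-theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** The forces generated by an anti five-brane in heterotic M-theory have been computed to second order in the strong coupling parameter $\epsilon_S$. We determine them, together with the back-reaction, to all orders in $\epsilon_S$ and in the brane velocities, for any number of branes and anti-branes. The result holds in a consistent sector of homogeneous cosmologies. This sector exists for all charges when $h^{1,1}=1$, and for aligned charges on any Calabi-Yau space. Its effective action is found in closed form and is completely integrable. At weak coupling it reproduces the potential of Gray, Lukas and Ovrut, including the non-Coulomb term. Every solution ends in a collision or a singularity, apart from an explicit family which exists precisely when the charges obey certain sign conditions. That family expands forever towards weak coupling, and its dilaton and Kähler fluctuations, including all Kaluza-Klein modes along the interval, decay at the linear level.

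## 1 Introduction

Anti-branes are a standard way to break supersymmetry and raise the vacuum energy of a string compactification [1]. The mechanism has also been applied [4] to heterotic M-theory [2,3]. There the wrapped five-branes have codimension one, so their back-reaction is unusually accessible.

Gray, Lukas and Ovrut [5] computed this back-reaction to first order in $\epsilon_S$. For one anti-brane they obtained the potential to second order, where forces between the branes first appear. Flux and gaugino condensation were added in [6]. These results require weak coupling and slow motion. Our aim is to remove both requirements.

Exact time-dependent solutions are available when all sources are BPS. Chamblin and Reall [7] solved the problem with two boundaries, and their solution was studied further in [8,9]. Lehners, McFadden and Turok [9] proved the Birkhoff theorem which we use. The closest work is that of Copeland, Gray, Lukas and Skinner [10]. They added one bulk five-brane, found its equation of motion, and showed that it collides with a boundary unless the bulk mass parameters on its two sides agree. The matching conditions for a D8-brane of either charge appear in [11], and non-BPS boundaries in nine dimensions were treated in [12]. Our local analysis follows [7,9,10,11]. Those papers do not treat anti-branes on the heterotic interval, where the tensions no longer sum to zero.

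Our main results are the following.

- The fully back-reacted solution for any arrangement of branes and anti-branes is given in elementary functions.
- Its dynamics follows from the effective action (17), which is exact in $\epsilon_S$ and in the velocities. The forces of [5] are its leading approximation.
- We classify the solutions which last forever, and show that their bulk fluctuations decay.

Here "exact" refers to the classical two-derivative five-dimensional action from which [5] starts. We gain all orders at a cost in generality. The configurations are homogeneous, the charges are aligned, and one free bulk field is constant. Section 5.2 shows that fluctuations of this field die away on the eternal solutions. We do not improve the results of [5] on axions and matter fields, or on charges which are not aligned.

Section 2 sets up the action and Section 3 solves its equations. Section 4 derives the effective action and compares it with [5]. The fate of the anti-branes is determined in Section 5. Section 6 contains an example, and we conclude in Section 7. An Appendix proves the decay estimates.

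## 2 The Action

The interval is bounded by the orbifold planes $p=0,N+1$ and contains branes or anti-branes $p=1,\dots,N$. We call all of these *walls*. The region between walls $p$ and $p+1$ is *gap* $p$.

Set $s_p=-1$ for an anti-brane and $s_p=+1$ otherwise. Tensions and charges are related by $\tau^{(p)}_i=s_p\beta^{(p)}_i$, and the charges sum to zero. In gap $p$ the flux is $\hat\beta_i=\sum_{r\le p}\beta^{(r)}_i$.

### 2.1 The Five-Dimensional Theory

We consistently set the form fields, axions and matter fields to zero and hold the complex structure fixed. In units $\kappa_5=1$, and with Gibbons-Hawking terms understood, the action of [5] on the interval is

$$
\begin{aligned}
S={}&\int d^5x\sqrt{-g}\left[\frac R2-\frac{(\partial V)^2}{4V^2}-\frac14G_{ij}\partial b^i\partial b^j-\frac{m^2}{V^2}G^{ij}\hat\beta_i\hat\beta_j\right]\\
&-m\sum_p\int_p d^4x\sqrt{-h}\,\frac{\tau^{(p)}_ib^i}{V}.
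\end{aligned}\tag{1}
$$

Here $V$ is the Calabi-Yau volume and $m$ is a constant. The Kähler moduli obey $d_{ijk}b^ib^jb^k=6$ and have metric $G_{ij}=-\partial_i\partial_j\ln(d_{klm}b^kb^lb^m)$. With $b_i=G_{ij}b^j$, one has $b_ib^i=3$.

We call the charges *aligned* if every $\beta^{(p)}_i$ is proportional to $b_{*i}$ for a single point $b_*$ of the Kähler cone. This is the attractor condition [13], and it is automatic when $h^{1,1}=1$. Define

$$
\sigma_p=\frac{2m}{3}\tau^{(p)}_ib_*^i,\qquad q_p=\sum_{r\le p}s_r\sigma_r,\qquad T=\sum_{p=0}^{N+1}\sigma_p=\sum_{p=0}^{N}(s_p-s_{p+1})q_p .\tag{2}
$$

The bulk walls have $\sigma_p>0$, while the boundary tensions may have either sign. Since $q_{N+1}=0$, the total tension $T$ is twice the sum of the anti-brane tensions. We assume at least one anti-brane, so $T>0$.

### 2.2 Homogeneous Configurations

The general spatially flat, homogeneous and isotropic metric can be written as

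$$
ds_5^2=V^2\,\hat g_{ab}\,d\zeta^ad\zeta^b+x\,d\vec r^{\,2},\qquad \psi=\ln x,\quad W=x^{3/2},\quad u=\ln\frac{x^3}{V},\tag{3}
$$

where $\zeta^a$ are coordinates for time and the interval. After reducing the Einstein term and rescaling to $\hat g$, the kinetic terms combine as

$$
\tfrac34(\partial\psi)^2+\tfrac32\,\partial\psi\cdot\partial\ln V-\tfrac14(\partial\ln V)^2=3(\partial\psi)^2-\tfrac14(\partial u)^2 .
$$

For the Kähler moduli, the constraint gives $b=(b_*+\lambda)(1+|\lambda|^2/6)+O(\lambda^3)$, where $b_{*i}\lambda^i=0$. We also use $G^{ij}\hat\beta_i\hat\beta_j=Z^2/3+|\nabla Z|^2$, where $Z=\hat\beta_ib^i$ and the gradient is taken along the constraint surface. Per unit coordinate three-volume, and up to terms cubic in $\lambda$, the action becomes

$$
\begin{aligned}
S={}&\int d^2\zeta\sqrt{-\hat g}\,W\Big[\tfrac12\hat R+3(\partial\psi)^2-\tfrac34q^2-\tfrac14(\partial u)^2-\tfrac14|\partial\lambda|^2-\tfrac12q^2|\lambda|^2\Big]\\
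&-\sum_p\sigma_p\int_p ds\;W\Big(\tfrac32+\tfrac14|\lambda|^2\Big).
\end{aligned}\tag{4}
$$

Here $s$ is proper time in $\hat g$, and from now on all contractions use $\hat g$.

There are no terms linear in $u$ or $\lambda$. We may therefore consistently set $\lambda=0$ and take $u$ constant. A rescaling of $\vec r$ makes $u=0$, so that $V=x^3$. **This is the sector which we solve.**

The field $u$ obeys $\nabla\cdot(W\nabla u)=0$ without sources, as noted for two boundaries in [9]. Among the homogeneous solutions for the four-dimensional volume, radius and position moduli, our sector is selected by one condition: the conserved charge of $u$ vanishes.

## 3 The Five-Dimensional Solution with Anti-Branes

### 3.1 The Gaps

Varying $\hat g$ in (4) shows that $\Box W=-\frac32q^2W$ and that the Hessian of $e^{-5\psi/2}$ is pure trace. Together these read

$$
\nabla_a\nabla_b\psi=\tfrac52\,\partial_a\psi\,\partial_b\psi+\big(2F-\tfrac12q^2\big)\hat g_{ab},\qquad F\equiv-(\partial\psi)^2 .\tag{5}
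$$

The $\psi$ equation follows from the Bianchi identity wherever $d\psi\neq0$. Contracting (5) with $\partial^b\psi$ gives $dF=(F+q^2)\,d\psi$. Hence in gap $p$

$$
F_p=\mu_px-q_p^2\tag{6}
$$

for a constant $\mu_p$. Moreover, $\epsilon^{ab}\partial_be^{-5\psi/2}$ is a Killing vector. Using a coordinate $y$ along it, wherever $F\ne0$ we have

$$
\hat g=-\frac{d\psi^2}{F}+\frac{F}{x^5}dy^2,\qquad ds_5^2=-\frac{x^4dx^2}{F}+xF\,dy^2+x\,d\vec r^{\,2}.\tag{7}
$$

This is the bulk solution of [7]. It is static where $F<0$ and singular at $x=0$. For $\mu>0$ and $q\ne0$ it has a horizon at $x_h=q^2/\mu$, beyond which $x$ is a time coordinate.

### 3.2 The Walls

Let $t^a$ be the unit tangent to a wall and $n^a$ its unit normal, pointing to the right. A dot denotes $d/ds$. Define

$$
K=-n\cdot\partial\psi,\qquad t\cdot\nabla t^a=\alpha\,n^a .
$$

Subscripts $\mp$ denote the left and right sides of the wall, and $[\,\cdot\,]$ is the right value minus the left value.

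The singular terms in the field equations are $\Box\psi\supset-[K]\delta$ and $\hat R\supset-2[\alpha]\delta$. Varying the conformal factor of $\hat g$ gives $[K]=\sigma$. Varying $\psi$ gives $-\frac32[\alpha]+6[K]=\frac94\sigma$. Thus

$$
[K]=\sigma_p,\qquad[\alpha]=\tfrac52\sigma_p .\tag{8}
$$

These also hold on the boundaries, with $K$, $\alpha$ and $q$ set to zero outside the interval.

On both sides of a wall, $\dot\psi^2=F+K^2$. Hence $[K^2]=[q^2]-[\mu]x$. Dividing by $[K]=\sigma_p$ and using $[q]=s_p\sigma_p$, we find

$$
K_\pm=s_pq_\pm-\gamma_px,\qquad\gamma_p=\frac{\mu_p-\mu_{p-1}}{2\sigma_p}.\tag{9}
$$

On the boundaries, (8) gives the same formula for $K$ with $\gamma_0=\gamma_{N+1}=0$. Substituting back,

$$
\dot\psi^2=x\,(E_p+\gamma_p^2x),\qquad E_p=\mu_\pm-2s_p\gamma_pq_\pm .\tag{10}
$$

The constant $E_p$ is the same on both sides. For $s_p=1$, this is the brane equation of [10].

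It remains to impose the second condition in (8). It says that $c=\alpha-\frac52K$ is continuous, and vanishes on the boundaries. Projecting (5) along the wall gives

$$
\ddot\psi=\tfrac12\mu x-cK,\qquad\dot K=-c\,\dot\psi .\tag{11}
$$

The jump of the first equation yields the exact force law

$$
\alpha_\pm=\tfrac52K_\pm+\gamma_px,\qquad\ddot\psi=\tfrac12E_px+\gamma_p^2x^2 .\tag{12}
$$

Conversely, (9) and the second equation in (11) give $c=\gamma_px$ on both sides of any wall with non-constant $x$. So (8) imposes nothing further. By (10) and (12), a wall stays at constant $x$ only if $\gamma_p=E_p=0$, and then $\mu=0$ on both sides. We call such a wall *static*.

Now consider a region with $F>0$ in which $x$ grows towards the future. Write $\omega=\sqrt F$, and let $\theta$ be the rapidity of the wall relative to observers at fixed $y$. Then

$$
\omega\cosh\theta=\dot\psi,\qquad\omega\sinh\theta=-K .\tag{13}
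$$

From (7), the trajectory on either side obeys

$$
\frac{dy}{dx}=\frac{x^{3/2}}{F}\tanh\theta=\frac{x\,(\gamma x-sq)}{(\mu x-q^2)\,w},\qquad w=\sqrt{E+\gamma^2x}.\tag{14}
$$

The integral is elementary. Put $K_h=sq-\gamma x_h$, so that $K_h^2=x_h(E+\gamma^2x_h)$. Up to an additive constant,

$$
y=\begin{cases}
-\dfrac{sq}{\mu^{3/2}}\Big(x+x_h\ln|x-x_h|\Big),&\gamma=0,\\[3mm]
\dfrac{2w}{3\mu\gamma^3}\big(\gamma^2x-2E-3\gamma K_h\big)+\dfrac{x_h^{3/2}}{\mu}\ln\left|\dfrac{\sqrt{x_h}\,w+K_h}{\sqrt{x_h}\,w-K_h}\right|,&\gamma\ne0 .
\end{cases}\tag{15}
$$

The full space-time consists of the pieces (7), glued along these curves at equal $x$. The constants $\mu_p$ and the initial positions are free. Equations (9)–(12) do not depend on coordinates, so they also hold in the static regions and across horizons.

## 4 The Exact Effective Action

### 4.1 The Result to All Orders

Suppose that on some slice $V$ is constant and increasing, so that all $F_p>0$. By (6), this persists until two walls collide. We use $x$ as time and denote $d/dx$ by a prime.

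As moduli we take the coordinate lengths of the gaps, $L_p=y_{p+1,-}-y_{p,+}$. The corresponding proper lengths are $\sqrt{xF_p}\,L_p$. With $\omega_p=\sqrt{\mu_px-q_p^2}$, define

$$
\cosh\Theta_p=\frac{\omega_{p-1}^2+\omega_p^2+\sigma_p^2}{2\,\omega_{p-1}\omega_p},\qquad
\sinh\Theta_0=\frac{\sigma_0}{\omega_0},\qquad
\sinh\Theta_{N+1}=\frac{\sigma_{N+1}}{\omega_N},\tag{16}
$$

where $\Theta_p>0$ for $1\le p\le N$. Our central result is that *the exact equations of motion of this sector are those of the action*

$$
\boxed{\;S_{\rm eff}=-\int dx\left[\frac34\sum_{p=0}^{N}\mu_pL_p'+\frac32\sqrt x\,\sum_{p=0}^{N+1}\Theta_p(\mu,x)\right],\;}\tag{17}
$$

*in which the $L_p$ and $\mu_p$ are varied independently.*

To prove this, note that (8) and (13) give, at a bulk wall,

$$
\omega_-\cosh\theta_-=\omega_+\cosh\theta_+,\qquad\omega_-\sinh\theta_--\omega_+\sinh\theta_+=\sigma_p .
$$

Take the sum and the difference of these equations and multiply them. The result is (16), with $\Theta_p=\theta_--\theta_+$. On the boundaries, $\Theta_0=-\theta_+$ and $\Theta_{N+1}=\theta_-$.

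Next, vary the $\omega$'s at fixed tensions and use the identity

$$
d\theta+\tanh\theta\;d\ln\omega=\frac{d(\omega\sinh\theta)}{\omega\cosh\theta}.
$$

Its right-hand side is equal on the two sides of a bulk wall, and vanishes on a boundary. Therefore

$$
d\Theta_p=\tanh\theta_{p,+}\,d\ln\omega_p-\tanh\theta_{p,-}\,d\ln\omega_{p-1},
$$

with the exterior term omitted on a boundary.

Varying $L_p$ in (17) gives $\mu_p'=0$, in agreement with (6). Since $\partial\ln\omega_p/\partial\mu_p=x/2F_p$, varying $\mu_p$ gives

$$
L_p'=\frac{x^{3/2}}{F_p}\big(\tanh\theta_{p+1,-}-\tanh\theta_{p,+}\big).\tag{18}
$$

This is precisely what (14) requires, which completes the proof.

The overall normalization is fixed by a light brane at rest. It has $\Theta\simeq\sigma/\omega$, so its term in (17) is $-\frac32\sigma\int W\,ds$, as in (4).

We make three comments.

- The Hamiltonian depends only on time and on the momenta $-\frac34\mu_p$. The system is thus completely integrable, for every $N$ and at any coupling.
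- The proof does not use $[q]=\pm\sigma$. Hence (17) also holds for other tensions proportional to $1/V$, such as that of a coincident brane and anti-brane.
- Each $\Theta_p$ is the angle of the kink in the slice of constant $V$. Such angles occur in Hayward's corner term [14], in 't Hooft's Hamiltonian for three-dimensional gravity [15] and in brane collision rules [16]. The pairing of a mass with a Killing coordinate is due to Kuchař [17].

### 4.2 The Weak Coupling Limit

We now recover the forces of [5]. Scale all $\sigma_p$, $\gamma_p$ and $L_p$ by a small factor at fixed $x$ and $\mu\equiv\mu_0$. The product $T\epsilon_S$ scales as the square of this factor, and so do the corrections we are about to drop.

Set $L=\sum_pL_p$ and $Y_p=\sum_{r<p}L_r$. Equations (14) and (18) reduce to

$$
L'=\frac{T}{\mu^{3/2}},\qquad Y_p'=L'z_p^*+\frac{\gamma_px}{\mu^{3/2}},\qquad z_p^*\equiv\frac1T\sum_{r<p}(s_r-s_{r+1})q_r .\tag{19}
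$$

On the other hand, take the action of [5] for one anti-brane and aligned charges. In four-dimensional Planck units, with unit reference length for the interval, it reads

$$
\begin{gathered}
\mathcal L=\tfrac12R-\tfrac34(\partial\beta)^2-\tfrac14(\partial\phi)^2-\tfrac34e^{\beta-\phi}\sum_p\sigma_p(\partial z_p)^2-\mathcal V_1-\mathcal V_2,\\
\mathcal V_1=\tfrac32Te^{-\phi-2\beta},\qquad\mathcal V_2=-\tfrac34Te^{-\beta-2\phi}\sum_p\sigma_p(z_p-z_p^*)^2+\dots
\end{gathered}\tag{20}
$$

Here $e^\phi$ is the volume, $e^\beta$ is the length of the interval, and $z_p\in[0,1]$ are the positions. We have completed the squares in $\mathcal V_2$ and omitted terms independent of the $z_p$.

Let $a$ be the four-dimensional scale factor, $t$ the cosmic time and $H$ the Hubble rate. At leading order, the equations of (20) are

$$
\begin{gathered}
\partial_t(a^3\partial_t\phi)=2a^3\mathcal V_1,\qquad\partial_t(a^3\partial_t\beta)=\tfrac43a^3\mathcal V_1,\\
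3H^2=\tfrac34(\partial_t\beta)^2+\tfrac14(\partial_t\phi)^2+\mathcal V_1,\\
\partial_t(a^3e^{\beta-\phi}\partial_tz_p)=Ta^3e^{-\beta-2\phi}(z_p-z_p^*).
\end{gathered}\tag{21}
$$

The metric (7) provides the dictionary

$$
e^\phi=x^3,\quad e^\beta=\sqrt\mu\,xL,\quad a^2=e^\beta x,\quad dt=\frac{e^{\beta/2}x^{3/2}}{\sqrt\mu}dx,\quad z_p=\frac{Y_p}{L}.
$$

Using (19), this gives $a^3\partial_t=\mu Lx\,\partial_x$ and $a^3\mathcal V_1dt=\frac32\mu\,dL$.

The first two equations of (21) now follow from $a^3\partial_t\phi=3\mu L$ and $a^3\partial_t\beta=\mu(L+xL')$. In the third, both $\mathcal V_1$ and $3H^2$ minus the kinetic terms equal $\frac32(xL'/L)(\partial_t\ln x)^2$. The fourth becomes $xY_p''-Y_p'=-L'z_p^*$, whose general solution is (19).

Several things follow from this comparison.

- The position dependence of $\mathcal V_2$ is confirmed, with its coefficient. The terms quadratic in $z_p$ are the non-Coulomb forces of [5]. Our calculation also extends (20) to any number of anti-branes, with $z_p^*$ as in (19).

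- The quadratic warping of [5] is recovered by smoothing the kinks. In gap $p$, put $z=(Y_p+y-y_{p,+})/L$ and
$$
\vartheta=z\sum_{r=0}^{N+1}\Theta_r-\sum_{r\le p}\Theta_r .\tag{22}
$$
A unit vector of rapidity $\vartheta$ is continuous across the walls and tangent to the boundaries. Orthogonally to it, $\psi$ has slope $\omega\sinh\vartheta\simeq Tz-\sum_{r\le p}\sigma_r$. This is the derivative of the warp profile in [5].

- The forces are of order $\epsilon_S^2$, but they do not act slowly, because the inertia of a brane is itself of order $\epsilon_S$. Each position has mass squared $-\frac23\mathcal V_1$, which is of order $H^2$ when the potential drives the expansion. For a single anti-brane of tension $\delta_i$ and arbitrary other charges, the potential of [5] gives instead $-2\mathcal V_1G^{ij}\delta_i\delta_j/(\delta_ib^i)^2$. By the Cauchy-Schwarz inequality, this is at most $-\frac23\mathcal V_1$.

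## 5 The Fate of the Anti-Branes

### 5.1 Collisions and Eternal Solutions

We take space-time to be foliated by spacelike slices running between the boundaries, but we no longer assume $F>0$. Call a solution *eternal* if every wall survives for infinite future five-dimensional proper time, without meeting another wall or the singularity $x=0$.

*In the sector of Section 2.2, eternal solutions exist if and only if*

$$
(s_p-s_{p+1})\,q_p\ge0\qquad\text{for all }p=0,\dots,N.\tag{23}
$$

*At late times they are precisely the expanding solutions with $\mu_0=\dots=\mu_N=\mu>0$, for which*

$$
L_p=\text{const}+\frac{(s_p-s_{p+1})q_p}{\mu^{3/2}}\left[x+\frac{q_p^2}{\mu}\ln\Big(x-\frac{q_p^2}{\mu}\Big)\right].\tag{24}
$$

The proof has three steps.

**a) Each wall is static or has $x\to\infty$.** In five-dimensional proper time $\tau$, equation (10) reads $x^3(dx/d\tau)^2=E+\gamma^2x$. Suppose the wall is not static. If $E\ge0$, then $x$ is monotonic, and if it decreased it would reach zero at finite $\tau$. If $E<0$, there is a single simple turning point, which is a minimum by (12). In both cases $x\to\infty$.

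**b) All $\gamma_p$ vanish.** Suppose that $\gamma_p>0$. We show that $\gamma_{p+1}>0$.

If $\mu_p>0$, neither wall is static, so both enter the expanding region of gap $p$. By (14), the left wall has $y\simeq2x^{3/2}/3\mu_p$. If $\gamma_{p+1}\le0$, the right wall has $y\le Cx$ for some constant $C$, and the walls would cross.

If $\mu_p\le0$, then $F\le0$, so $\nabla\psi$ is spacelike or null throughout the gap. By (9), $K_{p,+}<0$ at late times. The gradient never vanishes. This is clear when $F<0$. When $F\equiv0$, equation (5) shows that it vanishes either everywhere or nowhere.

It follows that $x$ increases to the right along every slice of this gap. So wall $p+1$ is not static, and it has $K_{p+1,-}<0$. It cannot have $\gamma_{p+1}=0$, since then $E_{p+1}=\mu_p\le0$. Equation (9) at large $x$ therefore forces $\gamma_{p+1}>0$.

Iterating, we reach $\gamma_{N+1}>0$, which is false. The case $\gamma_p<0$ is the mirror image. Thus all the $\mu_p$ and $E_p$ equal one constant $\mu$, and $\mu\ge0$ by (10).

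**c) The constant $\mu$ is positive.** If $\mu=0$, every wall is static and has $K_\pm=s_pq_\pm$. In a gap with $q_p\neq0$, the gradient of $\psi$ is spacelike, so $K$ has the same sign at both ends. Hence $(s_p-s_{p+1})q_p=0$ for all $p$. By (2) this means $T=0$, a contradiction.

So $\mu>0$, and (15) gives (24). These lengths stay positive for all large $x$ only if (23) holds. Conversely, if (23) holds, no $L_p$ ever decreases. This completes the proof.

The result has the following consequences.

- Eternal solutions have codimension $N$ among the expanding ones. Any inequality between the $\mu_p$, however small, leads to a collision.
- Condition (23) says that $0\le z_1^*\le\dots\le z_N^*\le1$, and the eternal solutions have $z_p\to z_p^*$. The maximum of the second-order potential must lie inside the allowed range of positions. This criterion receives no corrections at any order in $\epsilon_S$.
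- At late times $L\propto x$ and $e^\beta\propto x^2$. Thus $\epsilon_S\propto e^{\beta-\phi}\propto V^{-1/3}$ and $a\propto t^{3/7}$, which is the power-law attractor [18] of $\mathcal V_1$. Without anti-branes, $L$ tends to a constant instead [10].
- Expanding the derivative of (24) in $q_p^2/\mu x$, which is proportional to $\epsilon_S$ at late times, gives a geometric series. Its first term is the perturbative result (19). It converges precisely outside the horizon.

### 5.2 Stability of the Bulk

We now restore $u$ and $\lambda$ as linear perturbations of an eternal solution, with arbitrary dependence on time and on the interval. The Appendix proves the following.

*As $x\to\infty$, the field $u$ tends uniformly to a constant and $\lambda$ tends uniformly to zero. Averaged over the interval, the squares of their derivatives relative to that of $\psi$ are $O(x^{-1/2})$ for $u$ and $O(x^{-2/5})$ for $\lambda$.*

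Fluctuations of the complex structure moduli obey the same equation as $u$. None of these fields affects $\hat g$, $\psi$ or the walls at linear order. The only homogeneous instabilities in the metric, the geometric moduli and the positions are therefore the $N$ modes $\gamma_p$, which Section 3 describes exactly.

## 6 A Simple Example

Consider one anti-brane and no branes, so that $\sigma_1=\sigma_0+\sigma_2$. Then $F_0=\mu_0x-\sigma_0^2$ and $F_1=\mu_1x-\sigma_2^2$. The constants of the anti-brane are

$$
\gamma=\frac{\mu_1-\mu_0}{2\sigma_1},\qquad E=\frac{\sigma_2\mu_0+\sigma_0\mu_1}{\sigma_1}.
$$

The exact equations of motion are

$$
L_0'=\frac{x}{F_0}\left[\frac{\sigma_0}{\sqrt{\mu_0}}+\frac{\sigma_0+\gamma x}{\sqrt{E+\gamma^2x}}\right],\qquad
L_1'=\frac{x}{F_1}\left[\frac{\sigma_2}{\sqrt{\mu_1}}+\frac{\sigma_2-\gamma x}{\sqrt{E+\gamma^2x}}\right].\tag{25}
$$

Reference [5] plots the potential for the charges $(2,-3,1)$ and $(3,-2,-1)$.

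In the first case both boundary tensions are positive. If $\gamma>0$, then $L_0$ always grows while $L_1$ reaches zero, so the anti-brane hits the right boundary. If $\gamma<0$, it hits the left one. The sign of $\mu_1-\mu_0$ decides the outcome, whatever the initial position and coupling. If $\gamma=0$, the solution is eternal and the position tends to $z=2/3$.

In the second case $\sigma_2<0$, so (23) fails. Every expanding solution ends in a collision.

## 7 Conclusions

We have solved heterotic M-theory with any number of branes and anti-branes in a homogeneous sector which leaves their positions and velocities free. The action (17) sums all orders in $\epsilon_S$ and in the velocities, and its leading term reproduces the forces found in [5].

The higher orders do not remove the instability of the anti-branes. They survive only in the tuned solutions (24), which exist under the sign conditions (23) and run towards weak coupling. Within this sector, stabilization requires effects beyond the classical action (1).

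Three problems remain open in this approach. For charges which are not aligned, the Kähler moduli are sourced and the Birkhoff theorem fails. Our stability result is linear and homogeneous. Finally, the collisions themselves lie outside the five-dimensional theory.

## Appendix: Decay of the Bulk Fluctuations

We use an energy with a correction term, a method familiar from the stability theory of expanding cosmologies [19]. The background is (24), so that $L'=T\mu^{-3/2}+O(x^{-1})$.

**The equations.** From (4), each component of $\lambda$ obeys

$$
W^{-1}\nabla\cdot(W\nabla\lambda)=\Big(2q^2+\sum_p\sigma_p\delta_p\Big)\lambda ,
$$

where $\delta_p$ is a delta function on wall $p$. The background obeys $W^{-1}\nabla\cdot(W\nabla\psi)=-q^2-\sum_p\sigma_p\delta_p$. The wall terms therefore cancel for $x\lambda$, and both equations take the form

$$
\nabla\cdot(x^\nu\nabla f)=k\,\mu\,x^{\nu+1}f,\qquad
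(f,\nu,k)=\big(u,\tfrac32,0\big)\ \text{ or }\ \big(x\lambda,-\tfrac12,1\big).
$$

Here $f$ and $\nabla f$ are continuous across the walls, and the boundary conditions are Neumann.

In each gap set $dr=x^{3/2}dx/F$. Then $\hat g=Fx^{-5}(-dr^2+dy^2)$ and

$$
(x^\nu f_r)_r=x^\nu(f_{yy}-M^2f),\qquad M^2=k\mu Fx^{-4}.
$$

We write $\langle X\rangle=x^\nu\sum_p\int X\,dy$, integrated at fixed $x$.

**The energy.** Take the vector $\xi=A\,\partial_r+B\,\partial_y$, where

$$
A\pm B=L\sqrt{\mu x/F}\;e^{\pm\vartheta}
$$

and $\vartheta$ is given by (22). Its norm depends only on $x$, so it is continuous across the walls and tangent to the boundaries.

We have $\Theta_p=\sigma_p/\sqrt{\mu x}+O(x^{-3/2})$, and $\partial_xz=O(x^{-1})$ at fixed $y$. It follows that

$$
\begin{gathered}
A=L\big(1+O(x^{-1})\big),\qquad B=O(x^{1/2}),\\
A_r,\ B_y=\frac{T}{\sqrt{\mu x}}+O(x^{-3/2}),\qquad A_y,\ B_r=O(x^{-1}).
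\end{gathered}
$$

Contract $\xi$ with $x^\nu$ times the stress tensor of $f$. The resulting current is continuous across the walls and has no flux through the boundaries. Its charge is

$$
\mathcal E=\big\langle\tfrac12A(f_r^2+f_y^2+M^2f^2)+Bf_rf_y\big\rangle=\big(1+o(1)\big)\tfrac12L\,\big\langle f_r^2+f_y^2+M^2f^2\big\rangle .
$$

Its divergence in the coordinates $(r,y)$ is

$$
\begin{aligned}
&x^\nu\Big[\tfrac12(A_r-B_y)(f_r^2+f_y^2)+(B_r-A_y)f_rf_y\Big]+\tfrac12A(x^\nu)_r(f_y^2-f_r^2)\\
&\qquad+\tfrac12f^2\Big[(x^\nu M^2A)_r+x^\nu M^2B_y\Big].
\end{aligned}
$$

Multiplying by $dr/dx$ and integrating over the interval gives

$$
\mathcal E'=\frac{L}{2x}\big\langle\nu(f_y^2-f_r^2)+(\nu-1)M^2f^2\big\rangle+O(x^{-3/2})\,\mathcal E .
$$

**The correction.** Let $I=\langle(f-\bar f)f_r\rangle$. For $u$, we take $\bar f$ to be the average of $f$ over $y$, and $Q=\langle u_r\rangle$ is conserved. For $x\lambda$, we take $\bar f=0$.

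The current $x^\nu f\nabla f$ also has no wall contributions, so

$$
I'=\frac{\sqrt x}{\mu}\big\langle f_r^2-f_y^2-M^2f^2\big\rangle-Q\bar f'+O(x^{-3/2})\,\mathcal E .
$$

Put $\tilde{\mathcal E}=\mathcal E+\chi I$ with $\chi=\nu\mu L/(2x^{3/2})$. The indefinite terms cancel, leaving

$$
\tilde{\mathcal E}'=-\frac L{2x}\langle M^2f^2\rangle+\chi'I-\chi Q\bar f'+O(x^{-3/2})\,\mathcal E .\tag{26}
$$

**The field $u$.** Let $\|\cdot\|$ be the $L^2$ norm in $y$. Then $\|u_r\|^2+\|u_y\|^2=O(x^{-5/2})\,\mathcal E$ and $|u-\bar u|\le\sqrt L\,\|u_y\|$.

These bounds give $|I|\le C\mathcal E$. Since the walls have $y'=O(1)$, they also give $\bar u'=O(x^{-5/4})\sqrt{\mathcal E}$.

Now $\chi=O(x^{-1/2})$ and $\chi'=O(x^{-3/2})$. Hence $\tilde{\mathcal E}/\mathcal E\to1$, and (26) implies $\tilde{\mathcal E}'\le Cx^{-3/2}(1+\tilde{\mathcal E})$. So $\mathcal E$ is bounded.

It follows that $\bar u$ converges and that $|u-\bar u|=O(x^{-3/4})$. The average of $u_r^2+u_y^2$ is $O(x^{-7/2})$, whereas $\psi_r^2\simeq\mu^2x^{-3}$. This proves the claim for $u$.

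**The field $\lambda$.** Here $\chi=-\frac14LM(1+o(1))$ and $\chi'=-(\chi/2x)(1+o(1))$. Thus $|\chi I|\le(\frac14+o(1))\mathcal E$.

Using $\frac14M|ff_r|-M^2f^2\le f_r^2/64$ in (26), we obtain

$$
\tilde{\mathcal E}'\le\Big(\frac1{64}+o(1)\Big)\frac{\mathcal E}{x}\le\Big(\frac1{48}+o(1)\Big)\frac{\tilde{\mathcal E}}{x}.
$$

In particular, $\mathcal E=O(x^{1/10})$.

Since $\lambda=f/x$ and $\psi_r\simeq M$, the averages of $\lambda^2$ and of $(\lambda_r^2+\lambda_y^2)/\psi_r^2$ are both $O(x^{-1/2})\,\mathcal E=O(x^{-2/5})$. The variation of $\lambda$ across the interval is at most $\sqrt L\,\|\lambda_y\|=O(x^{-3/4})\sqrt{\mathcal E}$. Therefore $\lambda\to0$ uniformly.
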